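\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sI}{\mathcal I}
\newcommand{\sE}{\mathcal E}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Shaf}{Shaf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title{Fano threefolds over $\Z$: existence and finiteness\\ in all $105$ families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Shafarevich asked [Sh63] whether a curve of positive genus over $\Q$ can have
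good reduction at every prime, and whether the curves of given genus at least
two with given primes of bad reduction are finite in number. Both questions
make sense for any class of varieties, and the first becomes the problem of
determining the smooth projective schemes over $\Z$ ([Ma86], [BMP26]).
Abrashkin and Fontaine proved ([Ab89], [Fo93]) that such a scheme has
$h^{i,j}=0$ whenever $i\ne j$ and $i+j\le 3$. Bernasconi, Martin and
Patakfalvi classified the del Pezzo surfaces over $\Z$ [BMP26], and Ito,
Kanemitsu, Takamatsu and Tanaka completed the answer to the existence question
for Fano threefolds of Picard number one ([IKTT25], [IKTT26]).

Here we answer both questions over $\Z$ for each of the $105$ families of Fano
threefolds. A \emph{Fano scheme} over a ring is a smooth projective scheme whose
geometric fibres are Fano varieties. The Picard number is denoted by $\rho$.

\begin{theorem}[= Theorem \ref{existence}]\label{intro1}
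Let $\sF$ be a family of complex Fano threefolds.
\begin{enumerate}
\item $\sF$ contains the complex fibre of a smooth projective $\Z$-scheme if
and only if $h^{1,2}=0$. There are $59$ such families.
\item $\sF$ contains the complex fibre of a Fano scheme over $\Z$ if and only
if $h^{1,2}=0$ and $\rho\le 6$. There are $55$ such families.
\end{enumerate}
\end{theorem}

So, family by family, the obstruction of Abrashkin and Fontaine is the only
obstruction to good reduction everywhere.

We number the families as in [MM81] and [IP99]; thus 1-10 consists of the prime
Fano threefolds of degree $22$, and 4-13 is the family added in the erratum to
[MM81]. For a ring $R\subset\C$ of $S$-integers in a number field, let
$\Shaf(\sF,R)$ be the set of isomorphism classes of those members of $\sF$ that
are complex fibres of Fano schemes over $R$. Different forms or models of one
complex threefold are counted once.

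\begin{theorem}[= Theorem \ref{finiteness}]\label{intro2}
Let $\sF$ be one of these $55$ families.
\begin{enumerate}
\item If $\sF$ is one of
\begin{center}\upshape
1-10,\ \ 2-20,\ \ 2-21,\ \ 2-22,\ \ 2-24,\ \ 3-5,\ \ 3-8,\ \ 3-10,\ \ 3-12,\ \ 4-13,
\end{center}
then $\Shaf(\sF,R)$ is infinite for every $R$, including $R=\Z$.
\item If $\sF$ is {\upshape 3-13}, then $\Shaf(\sF,R)$ is finite if and only if
$R^\times$ is finite, and $\Shaf(\sF,\Z)$ has exactly two elements.
\item Otherwise $\Shaf(\sF,R)$ is finite.
\end{enumerate}
\end{theorem}

Therefore Shafarevich finiteness over $\Z$, in this geometric sense, holds for
exactly $95$ of the $105$ families. The family 3-13 is the only one that has
moduli and for which the set $\Shaf(\sF,\Z)$ is finite but not empty.

The relation of these statements to earlier work is as follows.
Toric varieties and split flag varieties are defined over $\Z$. The quintic del
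Pezzo threefolds over $\Z$ are classified in [IKTT25], and a member of 1-10 over
$\Z$ is constructed in [IKTT26]. H.~Tanaka classified Fano threefolds in positive
characteristic [Ta23] and showed that there are $105$ families over every
algebraically closed field [Ta26]. That does not give models over $\Z$, since a
model over $\Z$ requires a discriminant to be a unit and not merely non-zero.
The bound $\rho\le 6$ comes from combining his classification with the known
obstruction at the prime $2$ for del Pezzo surfaces.

Javanpeykar and Loughran [JL18] proved finiteness for several families of Fano
threefolds and gave examples where it fails. For Picard number one a failure is
found in [IKTT26]; it concerns the forms of a single complex threefold, over
rings in which $10$ is invertible. In Theorem \ref{intro2}(1) no prime is
inverted and the threefolds remain distinct over $\C$.

Most of our threefolds are blow-ups. The point is to choose the centres so that
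the relevant discriminant or resultant is identically $\pm1$, while some
parameters remain free and some complex invariant still varies. For 3-13 this
is impossible, because the discriminant is itself the modulus. The method says
nothing about the existence over $\Z$ of surfaces of non-negative Kodaira
dimension, which is left open in [BMP26].

\section{The two obstructions}\label{obstructions}

We write $Q$ for the quadric $x_0x_1+x_2x_3+x_4^2=0$ in $\PP^4_\Z$ and $W$ for
the divisor $\sum x_iy_i=0$ in $\PP^2_\Z\times\PP^2_\Z$. Both are Fano schemes,
in the families 1-16 and 2-32. If $X$ is a Fano scheme over $R$, then all its
geometric fibres have the same Picard number: $\rho$ cannot drop under
specialization, it is at most the constant $b_2$, and $\rho=b_2$ in
characteristic zero.

The next three theorems are quoted from the literature.

\begin{theorem}[{[MM81], [IP99], Ch.~12; for (3) see also [CPS19]}]\label{MM}
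Over $\C$ the following hold.
\begin{enumerate}
\item The families with $h^{1,2}=0$ are the $59$ families
\begin{center}\upshape
1-10, 1-15, 1-16, 1-17;\quad 2-20, 2-21, 2-22, 2-24, 2-26, 2-27, 2-29 to 2-36;\\
3-5, 3-8, 3-10, 3-12, 3-13, 3-15 to 3-31;\quad 4-3 to 4-13;\\
5-1, 5-2, 5-3;\quad 6-1, 7-1, 8-1, 9-1, 10-1.
\end{center}
The last five consist of products of $\PP^1$ and a del Pezzo surface.
\item The $18$ families {\upshape 1-17, 2-33} to {\upshape 2-36, 3-25} to
{\upshape 3-31, 4-9} to {\upshape 4-12, 5-2} and {\upshape 5-3} are toric.
\item Each family with $h^{1,2}=0$ and $\rho\le6$, other than the eleven named in
Theorem \ref{intro2}, has only finitely many members up to isomorphism.\qed
\end{enumerate}
\end{theorem}

\begin{theorem}[{[Ab89], [Fo93]}]\label{AF}
If $X$ is smooth and proper over $\Z$, then $h^{1,2}(X_\C)=0$.\qed
\end{theorem}

\begin{theorem}[{[MM81] in characteristic zero; [Ta23], Theorem 1.1 and its
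tables, otherwise}]\label{Tanaka}
Let $X$ be a Fano threefold over an algebraically closed field.
\begin{enumerate}
\item If $\rho(X)\ge6$, then $X\cong S\times\PP^1$ for a del Pezzo surface $S$.
\item If $\rho(X)=3$ and $(-K_X)^3=30$, which are the invariants of
{\upshape 3-13}, then $X$ is the blow-up of $W$ along a smooth curve that each of
the two projections maps isomorphically onto a conic.\qed
\end{enumerate}
\end{theorem}

\begin{proposition}\label{large}
Each family with $\rho\ge7$ contains the complex fibre of a smooth projective
$\Z$-scheme, but not that of a Fano scheme over $\Z$.
\end{proposition}

\begin{proof}
Take $\rho-2$ points of $\PP^2(\Q)$ in general position. A rational point of a
proper $\Z$-scheme extends to a section, so we can blow up these points one at a
time, each time along a section. The result is a smooth projective $\Z$-scheme,
and its product with $\PP^1$ proves the first assertion.

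Suppose that $X$ is a Fano scheme over $\Z$ with $\rho\ge7$. By smooth proper base
change the Galois action on the lattice $\Pic(X_{\overline\Q})$ is unramified at
every prime, so it is trivial by Minkowski's theorem. This lattice spans
$H^2(X_{\overline\Q},\Q_3(1))$, and therefore Frobenius acts trivially on
$H^2(X_{\overline\F_2},\Q_3(1))$. By Theorem \ref{Tanaka},
$X_{\overline\F_2}\cong S\times\PP^1$. Its Picard group embeds in $H^2$, so that
Frobenius acts trivially on it too.

Since the Brauer group of $\F_2$ vanishes, the pullback of $\sO_{\PP^1}(1)$
descends and defines a morphism $X_{\F_2}\to\PP^1_{\F_2}$. The fibre $S_0$ over
a rational point is a form of $S$. As $\Pic(S\times\PP^1)\to\Pic S$ is
surjective, every $(-1)$-curve on $S_0$ is defined over $\F_2$. Contracting
$\rho-2$ suitable disjoint ones shows that $S_0$ is the blow-up of
$\PP^2_{\F_2}$ in at least five rational points, no three collinear. But only
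three rational lines pass through one of these points, and each of those lines
contains at most one more of them. This is a contradiction.
\end{proof}

\section{Blowing up graphs}

The blow-up of a smooth projective $\Z$-scheme along a closed subscheme that is
smooth over $\Z$ is smooth and projective, and its formation commutes with base
change. So it remains only to test the ampleness of $-K$ on geometric fibres,
for which we use two standard criteria.

\begin{lemma}\label{ample}
Work over an algebraically closed field.
\begin{enumerate}
\item Let $Y$ be a smooth projective threefold, $T\subset Y$ a smooth surface
and $C\subset T$ a smooth curve. If $-K_Y-T$ is ample on $Y$ and $-K_Y|_T-C$ is
ample on $T$, then the blow-up $X$ of $Y$ along $C$ is Fano.
\item Let $X$ be smooth and projective. If a positive multiple of $-K_X$ is a
sum, with positive coefficients, of nef classes that span $N^1(X)_\Q$, then $X$
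is Fano.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $E$ be the exceptional divisor and $T'=T-E$ the strict transform of
$T$; we suppress pullbacks. Since $T'$ is ample over $Y$, the class
$A=-K_Y-T+\epsilon T'$ is ample for small rational $\epsilon>0$, and
$-K_X=A+(1-\epsilon)T'$. The restriction of $-K_X$ to $T'\cong T$ is the ample
class $-K_Y|_T-C$. So, for small $\delta>0$, the class $-K_X-\delta A$ is
non-negative both on the curves in $T'$ and on all other curves. Hence $-K_X$ is
ample.

In (2), $-K_X$ lies in the interior of the nef cone, so Kleiman's criterion
applies.
\end{proof}

\begin{lemma}\label{pairs}
A complex Fano threefold is the blow-up of only finitely many pairs $(Y,C)$, up
to isomorphism, where $Y$ is a smooth projective threefold and $C$ is a disjoint
union of smooth curves.
\end{lemma}

\begin{proof}
The pair is determined by the face of the Mori cone that is contracted, and this
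cone is polyhedral.
\end{proof}

Suppose that $T\subset Y$ is one of the pairs of $\Z$-schemes in the table below.
Here $B\cong\PP^1_\Z$ is the conic $x_0x_1=x_2^2$, $L$ is a line, which in the
case of the blown-up plane $F_1$ is taken disjoint from the exceptional curve,
and $\Delta$ is the diagonal of $\PP^1\times\PP^1$. In each case
$T=\PP^1_\Z\times\PP^1_\Z$ and $-K_Y-T$ is ample. Write
$-K_Y|_T=\sO(a,b)$.

\begin{center}\small
\begin{tabular}{cccll}
$Y$ & $T$ & $(a,b)$ & $m$ & Family\\ \hline
$\PP^3$ & Segre quadric & $(4,4)$ & $1,2,3$ & 2-30, 2-27, 2-22\\
$Q$ & $x_4=0$ & $(3,3)$ & $0,1,2$ & 2-31, 2-29, 2-26\\
$\PP^2\times\PP^1$ & $B\times\PP^1$ & $(6,2)$ & $0,2,3,4,5$ & 3-22, 3-15, 3-12, 3-8, 3-5\\
$\PP^2\times\PP^1$ & $L\times\PP^1$ & $(3,2)$ & $2$ & 3-21\\
$F_1\times\PP^1$ & $L\times\PP^1$ & $(3,2)$ & $2$ & 4-5\\
$(\PP^1)^3$ & $\Delta\times\PP^1$ & $(4,2)$ & $0,1,2,3$ & 4-8, 4-6, 4-3, 4-13
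\end{tabular}
\end{center}

\begin{proposition}\label{graphs}
\begin{enumerate}
\item Each of the $17$ families in the table contains a Fano scheme over $\Z$.
\item $\Shaf(\sF,\Z)$ is infinite when $m\ge3$; that is, for
{\upshape 2-22, 3-12, 3-8, 3-5} and {\upshape 4-13}.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi:\PP^1_\Z\to\PP^1_\Z$ be a morphism of degree $m$, for example
$t\mapsto t^m$. Its graph $C\subset T$ is smooth over $\Z$ and lies in
$|\sO(m,1)|$. Since $a>m$ and $b>1$, the blow-up $X$ of $Y$ along $C$ is a Fano
scheme, by Lemma \ref{ample}(1). Its complex fibre has
$$\rho(X)=\rho(Y)+1,\qquad h^{1,2}=0,\qquad (-K_X)^3=(-K_Y)^3-2(a+bm)-2.$$
By the tables of [MM81] these numbers determine the family, apart from five
cases. For 2-30, 2-31, 3-21 and 4-5 our construction is the one that defines the
family. For 2-22 the only other candidate is 2-24, which has no divisorial
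contraction. This proves (1).

Now let $m\ge3$ and $k\in\Z$, and take
$$\phi_k(t)=t^{m-1}+kt^{m-2}+t^{-1}.$$
The forms $t^m+kt^{m-1}s+s^m$ and $ts^{m-1}$ have no common zero in any
characteristic, so $\phi_k$ is a morphism of degree $m$ over $\Z$.

Over $\C$ the pair $(Y,C)$ determines $T$. In $\PP^3$ it is the unique quadric
containing the rational quartic $C$. In the other cases it is the inverse image
of the image of $C$ under the projection that forgets the last factor, and that
factor is distinguished in $(\PP^1)^3$ because $C$ has tridegree $(1,1,3)$. So the
pair determines $\phi$ up to automorphisms of its source and target.

The map $\phi_k$ is ramified at $\infty$, and $0$ is the only other point of that
fibre. A given map has only finitely many such pairs of points. An equivalence
$\phi_{k'}(t)=\gamma(\phi_k(\mu t))$ that respects this pair has $\gamma$ affine,
and comparing coefficients gives $\mu^m=1$ and $k'=k/\mu$. So only finitely many
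$\phi_k$ lie in one equivalence class, and (2) follows from Lemma \ref{pairs}.
\end{proof}

\section{The other families without moduli}

Note that if $\sI_C\otimes M$ is globally generated, then $M-E$ is globally
generated on the blow-up along $C$. All the nef classes used from now on are of
this kind, or are pullbacks of globally generated classes. The hyperplane class
is denoted by $H$, and by $H_1,H_2$ on $W$.

\begin{proposition}\label{rigid}
The $18$ toric families, and the families {\upshape 3-16, 3-17, 3-18, 3-19, 3-20,
3-23, 3-24, 4-4, 4-7, 5-1} and {\upshape 6-1}, contain Fano schemes over $\Z$.
\end{proposition}

\begin{proof}
The fan of a smooth toric Fano variety defines a Fano scheme over $\Z$. For 6-1,
blow up $\PP^2_\Z$ along the three co-ordinate points and $(1:1:1)$, which are in
general position in every fibre, and multiply by $\PP^1$. For 3-17 take the
divisor
$$x_0y_0z_0+(x_0y_1+x_1y_0)z_1+x_1y_1z_2=0$$
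in $\PP^1\times\PP^1\times\PP^2$. The coefficients of the $z_i$ have no common
zero, so this is a $\PP^1$-bundle over $\PP^1_\Z\times\PP^1_\Z$, and
$-K=\sO(1,1,1)$.

In the other cases we give centres that are smooth over $\Z$, and an expression
for $-K$ to which Lemma \ref{ample}(2) applies on every geometric fibre.

\smallskip\noindent 3-16 and 3-23. Let $C\subset\PP^3_\Z$ be the standard twisted
cubic, respectively a plane conic isomorphic to $B$. Blow up a $\Z$-point of $C$,
with exceptional divisor $E_1$, and then the strict transform $C'$ of $C$. The
sheaf $\sI_C(2)$ is globally generated and $\sI_C$ pulls back to
$\sI_{C'}(-E_1)$. We have
$$-K=H+(H-E_1)+(2H-E_1-E_2).$$

\noindent 3-18. In $\PP^3_\Z$ blow up the line $x_0=x_1=0$ and the conic
$x_3=x_0x_1-x_2^2=0$, which are disjoint. Then $-K=H+(H-E_1)+(2H-E_2)$.

\smallskip\noindent 3-19. In $Q$ blow up the two disjoint sections that make up
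the linear section $x_2=x_3=x_4=0$. Then $-K=(H-E_1)+(H-E_2)+(H-E_1-E_2)$.

\smallskip\noindent 3-20. In $Q$ blow up the disjoint lines $x_0=x_2=x_4=0$ and
$x_1=x_3=x_4=0$. Then $-K=H+(H-E_1)+(H-E_2)$.

\smallskip\noindent 3-24 and 4-7. The curves $x=(1:0:0)$ and $y=(1:0:0)$ in $W$
are disjoint. Blowing up the first gives $-K=H_1+2H_2+(H_1-E_1)$, and blowing up
both gives $-K=H_1+H_2+(H_1-E_1)+(H_2-E_2)$.

\smallskip\noindent 4-4 and 5-1. The conic $C:x_2=x_3=0$ in $Q$ is isomorphic to
$\PP^1_\Z$, so has three disjoint sections $p_1,p_2,p_3$. Blow up $C$, with
exceptional divisor $E$, and then the fibres of $E$ over $p_1,\dots,p_r$, with
exceptional divisors $G_i$. This gives 5-1 if $r=3$. If $r=2$ it gives 4-4,
which is usually described by blowing up the points first; either order yields
the blow-up of the product of the ideals. The ideal of $p_i$ pulls back to that
of the fibre over it, and the line through $p_i$ and $p_j$ meets $Q$ in the
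reduced scheme $p_i\sqcup p_j$. So $H-G_i$ and $H-G_i-G_j$ are globally
generated. For $r=2$ and $r=3$, respectively,
\begin{align*}
-2K&=2(H-E)+H+(H-G_1)+(H-G_2)+(H-G_1-G_2),\\
-3K&=3(H-E)+\sum_i(H-G_i)+\sum_{i<j}(H-G_i-G_j).\qedhere
\end{align*}
\end{proof}

\section{Quadrics and conic bundles}

A quadric in $\PP^4_\Z$ is smooth over $\Z$ if its equation is the orthogonal sum
of $\pm x^2$ and a quaternary form whose associated bilinear form is unimodular.

\begin{proposition}\label{quadrics}
$\Shaf(\sF,\Z)$ is infinite for the families {\upshape 2-21, 3-10} and
{\upshape 2-24}.
\end{proposition}

\begin{proof}
Throughout, $k$ is an arbitrary integer.

\smallskip\noindent 2-21. Let $C\subset\PP^4_\Z$ be the rational normal quartic
$x_i=s^{4-i}t^i$. It lies on the quadric $Q_k$ defined by
$$q_k=(x_0x_3-x_1x_2)+(x_1x_4-x_2x_3)+(k+1)(x_1x_3-x_2^2)+k(x_0x_2-x_1^2).$$
Put $y=x_3+kx_2$. Then $q_k=x_0y+x_4x_1+r(x_1,x_2,y)$, where $r\equiv-x_2^2$
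modulo $(x_1,y)$. After adding linear forms in $x_1,x_2,y$ to $x_0$ and $x_4$ we
get $q_k=x_0'y+x_4'x_1-x_2^2$. So $Q_k$ is smooth over $\Z$, and the discriminant
of $q_k$ is independent of $k$. Since $C$ is cut out by quadrics, the blow-up of
$Q_k$ along $C$ has $-K=H+(2H-E)$ and is a Fano scheme.

Over $\C$, identify $\PP^4$ with the space of binary quartics
$\sum\binom4i x_iu^{4-i}v^i$, so that the stabilizer of $C$ is $PGL_2$. As a
representation of $SL_2$, the space of quadrics through $C$ is the sum of the
line spanned by the invariant $I=x_0x_4-4x_1x_3+3x_2^2$ and the span of the five
coefficients of the Hessian. The middle one of these is
$J=x_0x_4+2x_1x_3-3x_2^2$. If $\lambda(q)$ is the coefficient of $I$ in $q$, then
$\lambda(q)^5/\disc(q)$ is an invariant of the pair $(\{q=0\},C)$. The part of
$q_k$ of weight zero for the diagonal torus is
$(k+1)(x_1x_3-x_2^2)=(k+1)(J-I)/6$. Therefore $\lambda(q_k)=-(k+1)/6$, the
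invariant takes infinitely many values, and Lemma \ref{pairs} applies.

\smallskip\noindent 3-10. Put $\alpha=k(k+1)$ and $\beta=k(k-1)$, and now let
$Q_k$ be defined by
$$x_0x_1+x_2x_3+\alpha x_0x_2+x_1x_3+\beta x_0x_3+x_1x_2+x_4^2.$$
The Gram determinant of the part involving $x_0,\dots,x_3$ is
$1+(\alpha-\beta)^2-2(\alpha+\beta)=1$, so $Q_k$ is smooth over $\Z$. The planes
$x_2=x_3=0$ and $x_0=x_1=0$ cut out conics that are smooth over $\Z$. They are
disjoint, because the planes meet only in the last co-ordinate point $e_4$, which
is disjoint from $Q_k$. The blow-up along both has $-K=H+(H-E_1)+(H-E_2)$ and is
a Fano scheme.

Over $\C$ the planes meet $e_4^\perp$ in $U=\langle e_0,e_1\rangle$ and
$U'=\langle e_2,e_3\rangle$. The trace of the composite $U\to U'\to U$ of the
orthogonal projections is an invariant of the quadric with its unordered pair of
conics. The projections are
$$e_0\mapsto\beta e_2+\alpha e_3,\quad e_1\mapsto e_2+e_3,\qquad
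e_2\mapsto e_0+\alpha e_1,\quad e_3\mapsto e_0+\beta e_1.$$
So the trace is $2(\alpha+\beta)=4k^2$, and Lemma \ref{pairs} applies again.

\smallskip\noindent 2-24. Let $X_k\subset\PP^2_{u,v,w}\times\PP^2_{x,y,z}$ be the
divisor
$$uxy+v(z^2+kx^2)+w(x^2+y^2+yz)=0.$$
The three conics have no common point in any characteristic: if $x=0$ they force
$z=0$ and then $y=0$, while if $y=0$ they force $x=0$ and then $z=0$. So $X_k$ is
a $\PP^1$-bundle over $\PP^2_\Z$, and $-K=\sO(2,1)$ is ample. Its other extremal
contraction is a conic bundle, whose discriminant is the cubic
$$u^2v=w(w+kv)(4v-w).$$
This curve is an invariant of $X_{k,\C}$, and its $j$-invariant is a non-constant
rational function of $k$.
\end{proof}

\section{Curves on the quintic del Pezzo threefold}

Let $V\subset\PP^6_\Z$ be defined by the five quadrics
\begin{gather*}
a_0a_4-a_1a_3+a_2^2,\qquad a_0a_5-a_1a_4+a_2a_3,\qquad a_0a_6-a_2a_4+a_3^2,\\
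a_1a_6-a_2a_5+a_3a_4,\qquad a_2a_6-a_3a_5+a_4^2.
\end{gather*}
We use the following results. Part (3) is the relative form of the inverse of
Iskovskikh's double projection from a line.

\begin{theorem}\label{IKTT}
\begin{enumerate}
\item {\upshape([IKTT25]; [IKTT26], \S2)} $V$ is a Fano scheme over $\Z$, in the
family {\upshape 1-15}.
\item {\upshape(ibid.)} The automorphisms of $V_\C$ preserve the divisor $D$
defined by $5a_2a_4-4a_1a_5+27a_0a_6=0$.
\item {\upshape([IKTT26], \S4)} Let $\Gamma\subset V$ be a closed subscheme, flat
over $\Z$, whose geometric fibres are rational normal quintics. Then there is a
Fano scheme $X$ over $\Z$ in the family {\upshape 1-10}, with a relative line
$\ell$, such that the two-ray game on the blow-up of $X$ along $\ell$ ends with
the blow-down onto $(V,\Gamma)$. In particular, $(X_\C,\ell_\C)$ determines
$(V_\C,\Gamma_\C)$ up to isomorphism.
\item {\upshape([IP99], [KPS18])} The Hilbert scheme of lines on a complex member
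of {\upshape 1-10} has dimension one.\qed
\end{enumerate}
\end{theorem}

The chart $a_0=1$ of $V$ is an affine space with co-ordinates
$(x,y,z)=(a_1,a_2,a_3)$, on which
\begin{equation}\label{chart}
a_4=xz-y^2,\qquad a_5=xa_4-yz,\qquad a_6=ya_4-z^2.
\end{equation}
There $D$ has the equation
\begin{equation}\label{D}
(32y-4x^2)a_4+4xyz-27z^2=0.
\end{equation}

\begin{proposition}\label{cubics}
$\Shaf(\sF,\Z)$ is infinite for the family {\upshape 2-20}.
\end{proposition}

\begin{proof}
For $k\in\Z$ let $C_k$ be the intersection of $V$ with the linear space
$$a_1=0,\qquad a_3=a_2+ka_0,\qquad a_5=a_4-ka_2.$$
This space is a $\PP^3_\Z$ with co-ordinates $a_0,a_2,a_4$ and
$b=a_6-a_4+2ka_2+k^2a_0$. If $f=a_0a_4+a_2^2$, then the five quadrics restrict to
$$f,\qquad f,\qquad a_0b-a_2a_4+f,\qquad kf,\qquad a_2b+a_4^2-kf.$$
So, as a scheme, $C_k$ is the twisted cubic $(a_0:a_2:a_4:b)=(1:t:-t^2:-t^3)$. It
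is smooth over $\Z$ and is cut out on $V$ by linear forms. Hence the blow-up of
$V$ along $C_k$ has $-K=H+(H-E)$ and is a Fano scheme in the family 2-20.

In the chart, $C_k$ is the curve $(x,y,z)=(0,t,t+k)$. By \eqref{D}, the divisor of
degree six that $D$ cuts on $C_{k,\C}$ is the sum of $3[\infty]$ and the zeros of
$32t^3+27(t+k)^2$. This cubic has distinct roots for general $k$, and has one
double and one simple root for $k=0$. So the $j$-invariant of the four points of
$C_k\cap D$ is a non-constant rational function of $k$. By Theorem
\ref{IKTT}(2) it is an invariant of the pair, and Lemma \ref{pairs} completes the
proof.
\end{proof}

\begin{proposition}\label{quintics}
$\Shaf(\sF,\Z)$ is infinite for the family {\upshape 1-10}.
\end{proposition}

\begin{proof}
For $k,l\in\Z$ consider the curve
$$x=t^2+kt+l,\qquad y=z=t.$$
By \eqref{chart}, the co-ordinates $a_0,a_2,a_1,a_4,a_6,a_5$ are monic polynomials
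in $t$ of degrees $0,1,2,3,4,5$. They therefore form a $\Z$-basis of the
polynomials of degree at most five. So the curve extends to a closed immersion
$\PP^1_\Z\to V$ whose image $\Gamma_{k,l}$ is a rational normal quintic in every
fibre. Let $X_{k,l}$ be the Fano scheme that Theorem \ref{IKTT}(3) provides.

By \eqref{D}, the restriction of $D$ to the complex fibre of $\Gamma_{k,l}$ is the
divisor $D_{k,l}=3[\infty]+[0]+(g)_0$ of degree ten, where
$$g=x^3-tx^2-9tx+8t^2+\tfrac{27}{4}t=t^6+g_1t^5+g_2t^4+\dots+g_6$$
and
$$g_1=3k-1,\qquad g_2=3l+(g_1^2-1)/3,\qquad g_6=l^3.$$
These formulae define $D_{k,l}$ for complex $k,l$ too. We claim that the morphism
$$\psi:PGL_2(\C)\times\{(k,l)\in\C^2\mid 3k\ne1\}\to|\sO_{\PP^1}(10)|,\qquad
(\gamma,k,l)\mapsto\gamma(D_{k,l}),$$
has finite fibres. Given a divisor in the image, there are finitely many choices
for the points $\gamma(0)$ and $\gamma(\infty)$ in its support. Each choice
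determines $g$ up to a scaling of $t$, and so determines
$$g_6/g_1^6=(l/g_1^2)^3\quad\text{and}\quad
g_2/g_1^2=3l/g_1^2+\tfrac13-\tfrac13g_1^{-2}.$$
These leave finitely many possibilities for $(k,l)$. As $g_1\ne0$, the scaling is
then determined, and the claim is proved. Since $\Z^2$ is Zariski dense in
$\C^2$, the closure of $\psi(PGL_2(\C)\times\Z^2)$ has dimension five.

Suppose that the $X_{k,l}$ have only finitely many complex fibres up to
isomorphism. By Theorem \ref{IKTT}(4) the lines on these fibres are parametrized
by a scheme of finite type and dimension one. Carry out the two-ray game at its
geometric generic points and spread out. This shows that all the complex pairs
$(V,\Gamma_{k,l})$ occur in finitely many algebraic families of parametrized
curves in $V_\C$, each with a base of dimension at most one. By Theorem
\ref{IKTT}(2), the set $\psi(PGL_2(\C)\times\Z^2)$ then lies in a subvariety of
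dimension at most $1+3$, which is a contradiction.
\end{proof}

\section{The family 3-13 and units}

We use the well known model of these threefolds as complete intersections. For a
ring $\Lambda$ and $A\in GL_3(\Lambda)$ define $X_A\subset(\PP^2_\Lambda)^3$ by
$$x^{t}y=y^{t}z=z^{t}Ax=0,$$
and let $H_1,H_2,H_3$ be the hyperplane classes. Put
$$M=A^{-1}A^{t},\qquad c(A)=1+\tr M.$$
Then $\det M=1$ and $\tr M^{-1}=\tr M$, so that $M$ has the characteristic
polynomial
\begin{equation}\label{charpoly}
(u-1)\bigl(u^2-(c(A)-2)u+1\bigr)
\end{equation}
and $\det(A+A^t)=2c(A)\det A$. Applying this to the universal matrix shows that
the half-discriminant of the quadratic form $x^tAx$ is $c(A)\det A$. So the conic
$x^tAx=0$ is smooth over $\Lambda$ exactly when $c(A)$ is a unit.

\begin{lemma}\label{XA}
\begin{enumerate}
\item If $c(A)$ is a unit, then $X_A$ is a Fano scheme, and is the blow-up of $W$
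along the curve $C_A=\{(x,Ax)\mid x^tAx=0\}$.
\item Over an algebraically closed field, every Fano threefold with $\rho=3$ and
$(-K)^3=30$ is isomorphic to some $X_A$ with $c(A)\ne0$.
\item On such an $X_A$, each of the sheaves $\sO$, $\sO(H_i)$ and $\sO(H_i+H_j)$,
for $i\ne j$, has no higher cohomology. Its sections are the forms of the given
multidegree, modulo the equation of that multidegree if there is one.
\item The scalar $c(A)$ depends only on the isomorphism class of such an $X_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sE$ be the quotient of $\sO_W^3$ by the line spanned by $y$. Then $Ax$ gives
a section $\sigma$ of $\sE(H_1)$ whose zero scheme is $C_A$, which is smooth of
codimension two. The scheme $X_A$ parametrizes the lines $z$ in $\sE^\vee$ that
kill $\sigma$, so it is the blow-up along $C_A$. By adjunction
$-K=H_1+H_2+H_3$, and (1) follows.

For (2), let $C\subset W$ be the curve given by Theorem \ref{Tanaka}(2). Both
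projections embed $C\cong\PP^1$ by the complete system $|\sO(2)|$, so $y=Ax$ on
$C$ for some invertible $A$. The form $x^tAx$ vanishes on the first conic. It is
not zero, since an invertible $3\times3$ matrix is not alternating. So it is the
equation of that conic, and $C=C_A$.

For (3), twist the Koszul resolution of $\sO_{X_A}$. Every line bundle that occurs
has degree at least $-2$ on each factor $\PP^2$. So it has no higher cohomology,
and it has no sections if one of its degrees is negative.

For (4), the projection of $X_A$ to any two factors is birational onto a smooth
divisor of Picard number two, so it contracts a curve. It follows that the $H_i$
are the primitive generators of the nef cone, and any isomorphism
$X_A\cong X_{A'}$ permutes them. By (3), it then identifies the three vector
spaces $U_i=H^0(H_i)^\vee$ and the three perfect pairings between them, up to
permutation and scalars. The pairings give isomorphisms
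$$U_1\to U_2^\vee\to U_3\to U_1^\vee\to U_2\to U_3^\vee\to U_1$$
whose composite is $M$. Each pairing is used once directly and once inverted, so
the scalars cancel. Permuting the $U_i$ replaces $M$ by a conjugate of
$M^{\pm1}$, which has the same trace.
\end{proof}

\begin{proposition}\label{units}
Let $\sF$ be the family {\upshape 3-13}. Then $c$ defines a surjection
$\Shaf(\sF,R)\to R^\times$ with finite fibres, which is a bijection if $R=\Z$.
\end{proposition}

\begin{proof}
Let $X$ be a Fano scheme over $R$ in this family and $K$ the fraction field of
$R$. By Lemma \ref{XA} the element $c=c(X_{\overline K})$ of $\overline K$ is well
defined and Galois invariant, so lies in $K$.

Fix a maximal ideal of $R$. Let $\Lambda$ be the completed strict henselization of
$R$ there and $\kappa$ its residue field. By Lemma \ref{XA}(2),
$X_\kappa\cong X_{A_0}$ with $c(A_0)\ne0$. By Lemma \ref{XA}(3) and Grothendieck's
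existence theorem, the bundles $\sO(H_i)$ and their sections lift to $X_\Lambda$,
which is thereby embedded in $(\PP^2_\Lambda)^3$. For the same reason the forms of
degree $H_i+H_j$ map onto the free module $H^0(X_\Lambda,\sO(H_i+H_j))$, whose
formation commutes with base change. So the three equations lift to bilinear
forms that vanish on $X_\Lambda$. Their zero scheme contains the flat scheme
$X_\Lambda$ and has the same closed fibre, and therefore equals $X_\Lambda$. The
lifted forms are perfect, so after a change of co-ordinates $X_\Lambda=X_A$, where
$A$ lifts $A_0$. Then $c=c(A)$ is a unit in $\Lambda$. This holds at every maximal
ideal, so $c\in R^\times$.

Conversely, for $u\in R^\times$ take
$$A=\begin{pmatrix}0&u&0\\1-u&0&1\\1&0&0\end{pmatrix}.$$
Then $\det A=u$, while $x^tAx=x_0x_1+x_1x_2+x_2x_0$ has half-discriminant $1$. So
$c(A)=u^{-1}$, and $X_A$ is a Fano scheme over $R$.

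Finally, it is classical that a non-degenerate bilinear form $A$ over $\C$ is
determined up to equivalence by the conjugacy class of $A^{-1}A^t$, and equivalent
forms give isomorphic threefolds. By \eqref{charpoly} there are finitely many
such classes for each value of $c$. If $c=\pm1$ the roots of \eqref{charpoly} are
distinct, so there is only one.
\end{proof}

\section{The classification}

\begin{theorem}\label{existence}
A family of Fano threefolds contains the complex fibre of a smooth projective
$\Z$-scheme if and only if $h^{1,2}=0$. It contains that of a Fano scheme over
$\Z$ if and only if, in addition, $\rho\le6$.
\end{theorem}

\begin{proof}
By Theorem \ref{AF} and Proposition \ref{large} it is enough to find a Fano scheme
over $\Z$ in each of the $55$ families of Theorem \ref{MM}(1) with $\rho\le6$. The
schemes $V$, $Q$ and $W$ account for $3$ of them, Proposition \ref{graphs} for
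$17$, Proposition \ref{rigid} for $29$, Proposition \ref{quadrics} for $3$, and
Propositions \ref{cubics}, \ref{quintics} and \ref{units} for one each.
\end{proof}

\begin{theorem}\label{finiteness}
Suppose that $\sF$ has $h^{1,2}=0$ and $\rho\le6$. Then $\Shaf(\sF,R)$ is infinite
if and only if either $\sF$ is one of {\upshape 1-10, 2-20, 2-21, 2-22, 2-24, 3-5,
3-8, 3-10, 3-12, 4-13}, or $\sF$ is {\upshape 3-13} and $R^\times$ is infinite. For
{\upshape 3-13} the set $\Shaf(\sF,\Z)$ has two elements.
\end{theorem}

\begin{proof}
Since $\Shaf(\sF,\Z)\subseteq\Shaf(\sF,R)$, the ten families are covered by
Propositions \ref{graphs}, \ref{quadrics}, \ref{cubics} and \ref{quintics}. The
family 3-13 is covered by Proposition \ref{units}, and the other $44$ by Theorem
\ref{MM}(3).
\end{proof}

\end{document}
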